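\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\expe}{\mathrm{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{A Short Proof of the Removal Lemma\\ for Ordered Graphs and Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Ben-Eliezer and Fischer [FOCS'17] proved that every hereditary property of edge-colored vertex-ordered graphs, or of matrices over a finite alphabet, has a one-sided tester whose number of queries does not depend on the input size. They derived this from a removal lemma for arbitrary families of forbidden ordered subgraphs. We give a short proof of that lemma. One argument covers finite and infinite families, and matrices of every shape.

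The proof needs only the weak regularity lemma and three textbook facts from probability. It uses no Ramsey theorem, no strong regularity and no metric theory of ordered graph limits. Given a sequence of counterexamples, we take the limit of the joint distribution of the position of a vertex and its regularity type. We then clean one graph of the sequence by keeping the position of each vertex and resampling its type from the limit. Being a compactness argument, the proof gives no explicit bounds.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

In \emph{property testing} one reads a few entries of a large object, and must tell whether the object has a given property or differs substantially from everything that has it. The subject goes back to Rubinfeld and Sudan \cite{RS} and, for graphs, to Goldreich, Goldwasser and Ron \cite{GGR}. Here the objects are graphs and matrices in which the order of the vertices, rows and columns matters.

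Fix a finite set $\Sigma$ of colors. A \emph{graph} on $n$ vertices is a function $G:\binom{[n]}{2}\to\Sigma$, where $[n]$ carries its usual order, and an $a\times b$ \emph{matrix} is a function $M:[a]\times[b]\to\Sigma$. A \emph{copy} in $G$ of a $q$-vertex graph $F$ is a tuple $v_1<\dots<v_q$ with $G(v_iv_j)=F(ij)$ for all $i<j$. A copy of one matrix in another is given in the same way by an increasing tuple of rows and an increasing tuple of columns. An object is \emph{$\cF$-free} if it has no copy of any member of the family $\cF$. A \emph{property} is a set of graphs or a set of matrices. It is \emph{hereditary} if it is preserved by deleting vertices, or rows and columns. A hereditary property is thus $\cF$-freeness, with $\cF$ its complement.

A graph on $n\ge2$ vertices is \emph{$\epsilon$-far} from a property $\cP$ if it differs from each $n$-vertex member of $\cP$ in at least $\epsilon\binom n2$ edges. For $a\times b$ matrices the threshold is $\epsilon ab$ entries. We call $\cP$ \emph{strongly testable} if for every $\epsilon>0$ some randomized algorithm, making a number of queries bounded in terms of $\cP$ and $\epsilon$, always accepts members of $\cP$ and rejects each $\epsilon$-far input with probability at least $2/3$.

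\subsection{Previous results on graphs and matrices}

For unordered graphs, the strong testability of hereditary properties follows from the next theorem. It is due to Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} for finite families, and to Alon and Shapira \cite{AS} in general.

\begin{thm}[Unordered removal lemma \cite{AFKS,AS}]\label{thm:unordered}
Let $\cF$ be a family of graphs that is closed under permuting vertices, and let $\epsilon>0$. There are $q_0$ and $\delta>0$ such that each $n$-vertex graph $\epsilon$-far from $\cF$-freeness has at least $\delta n^q$ copies of some $F\in\cF$ with $q\le q_0$ vertices.
\end{thm}

Lov\'asz and Szegedy \cite{LS05,LS10} found a short proof of the Alon--Shapira theorem through graph limits. It begins by rearranging the vertices, which cannot be done in the ordered setting.

Alon, Ben-Eliezer and Fischer \cite{ABF} removed the symmetry assumption from Theorem \ref{thm:unordered}. They also obtained a matrix version, settling a conjecture of Alon, Fischer and Newman \cite{AFN}. Their proof fits a strong regularity lemma for graphs together with a regularity lemma for strings, using a rounding lemma. It then selects representatives by a new Ramsey theorem that controls a set of undesirable edges. Infinite families require a further step.

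We know of two later proofs. Ben-Eliezer, Fischer, Levi and Yoshida \cite{BFLY} introduce limit objects called \emph{orderons} and prove that they form a compact space in the \emph{cut-shift} metric. They deduce the removal lemma from this theory and a \emph{pixelization lemma}, which again rests on a Ramsey-type argument (see also \cite{Fischer}). Towsner \cite{Towsner} proves a removal lemma for ordered hypergraphs, by developing a theory of density points in ultraproducts.

\subsection{Our contributions}

We give a new proof of the four main results of \cite{ABF}.

\begin{thm}[Testing ordered graphs \cite{ABF}]\label{thm:test_graphs}
All hereditary properties of ordered graphs over $\Sigma$ are strongly testable.
\end{thm}

\begin{thm}[Ordered graph removal lemma \cite{ABF}]\label{thm:graphs}
Let $\cF$ be an arbitrary family of ordered graphs over $\Sigma$, and let $\epsilon>0$. There are $q_0$ and $\delta>0$ such that each $n$-vertex graph $\epsilon$-far from $\cF$-freeness has at least $\delta n^q$ copies of some $F\in\cF$ with $q\le q_0$ vertices.
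\end{thm}

\begin{thm}[Testing ordered matrices \cite{ABF}]\label{thm:test_matrices}
All hereditary properties of matrices over $\Sigma$ are strongly testable.
\end{thm}

\begin{thm}[Ordered matrix removal lemma \cite{ABF}]\label{thm:matrices}
Let $\cF$ be an arbitrary family of matrices over $\Sigma$, and let $\epsilon>0$. There are $q_0$ and $\delta>0$ such that each $a\times b$ matrix $\epsilon$-far from $\cF$-freeness has at least $\delta a^qb^{q'}$ copies of some $q\times q'$ matrix $F\in\cF$ with $q,q'\le q_0$.
\end{thm}

In \cite{ABF} the matrix case is sketched for square matrices, with remarks on other shapes. The proof below applies to all $a$ and $b$ at once.

The simplification comes from giving every vertex its own representative in a limit object, located at the position of that vertex. The representatives are then in the right order automatically. There is also no need to make many vertices obey one coloring rule, which is what the Ramsey arguments achieve. Apart from basic measure theory, the only results used without proof are the three facts listed in Section \ref{sec:prelim}.

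Several ingredients are borrowed. The overall plan is that of Lov\'asz and Szegedy: build a limit from nested weakly regular partitions and martingale convergence \cite{LS06}, sample a point from the interval of each vertex, and recolor the edges that the limit forbids \cite{LS05,LS10}. Describing a limit vertex by a position and a second coordinate is the idea behind orderons \cite{BFLY}. Resampling a point of a Cantor space given finitely many of its coordinates, and appealing to absolute continuity, appears in the work of Austin and Tao \cite{AT} on unordered hypergraphs. What we add is to resample conditionally on the exact position too, and to observe that convergence in distribution already controls the number of recolored edges (Definition \ref{def:clean} and Lemma \ref{lem:cheap}).

\subsection{Discussion and open questions}

\subsubsection*{Dependence between the parameters}
Our proof does not say how $\delta$ depends on $\epsilon$. For finite families the proof in \cite{ABF} yields explicit, though enormous, bounds, and we do not recover them. A polynomial bound is impossible even for a single forbidden binary matrix \cite{OpenAI,Wang}. Can the resampling argument be made finite with a tower-type bound?

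\subsubsection*{Ordered hypergraphs}
We treat only two-dimensional structures. It would be interesting to know whether resampling the types of vertices, then of pairs, and so on, gives a similarly short proof of Towsner's theorem.

%%%%%%%%%%%%%%%%%%%%
\section{Paper outline}
%%%%%%%%%%%%%%%%%%%%

If Theorem \ref{thm:graphs} fails, there are graphs $G_1,G_2,\dots$, all far from $\cF$-freeness, in which the density of each $F\in\cF$ tends to zero. We change a few edges of one of them, $G_\ell$, so that the \emph{whole} resulting graph $H$ has density bounded away from zero in infinitely many $G_m$. Such an $H$ must be $\cF$-free, which is a contradiction. The construction of $H$ makes no reference to $\cF$, so it does not matter whether $\cF$ is finite.

\subsection{Finding a limit}
Each vertex has a \emph{position} in $[0,1]$ and a \emph{type}, which lists the parts containing it in a chain of weakly regular partitions (Section \ref{sec:aids}). Types need not converge as functions of the position: think of a clique on the odd vertices, an example from \cite{BFLY}. But the joint distribution of position and type does converge along a subsequence. The limit tells us which types occur at each position, and which colors occur between two types (Section \ref{sec:limit}).

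\subsection{Proving the removal lemma}
A vertex of $G_\ell$ keeps its position and the first $k$ coordinates of its type, and draws the other coordinates from the limit. An edge is recolored if its color does not occur between the two new types. For large $k$, and then large $\ell$, this affects few edges. The result is a graph that could have been sampled from the limit, so it has positive density there (Section \ref{sec:removal}).

%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and definitions}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%

\subsubsection*{Weighted graphs}
A \emph{weighted graph} is a graph $G$ on $[n]$ together with a partition $I=(I_1,\dots,I_n)$ of $[0,1]$ into intervals of positive length, listed from left to right. The \emph{weight} of the edge $uv$ is $|I_u||I_v|$. We allow unequal lengths for the sake of matrices.

We identify each vertex with its interval, so vertex sets are subsets of $[0,1]$ and functions on vertices are step functions. In particular $G(x,y)=G(uv)$ for $x\in I_u$ and $y\in I_v$ with $u\ne v$. If $x,y$ lie in the same interval, $G(x,y)$ is a fixed color $\sigma_0\in\Sigma$. We write $G^\sigma$ for the indicator function of $\{(x,y):G(x,y)=\sigma\}$.

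Let $H$ be a graph on $[n]$, let $I$ be a partition into $n$ intervals as above, and let $G$ be any weighted graph, whose own intervals may be unrelated to $I$. The \emph{density of $H$ in $G$ over $I$} is
\begin{equation}\label{eq:density}
p_I(H,G)=\int_{I_1\times\dots\times I_n}\ \prod_{u<v}G^{H(uv)}(x_u,x_v)\,dx_1\cdots dx_n .
\end{equation}

\subsubsection*{Facts from probability}
All spaces below are compact metric spaces with their Borel sets. We use the following facts; see, e.g., \cite{Kallenberg}.
\begin{itemize}
\item \emph{Compactness.} Every sequence of random elements of such a space has a subsequence that converges in distribution, meaning that expectations of continuous functions converge. Independence between coordinates passes to the limit.
\item \emph{Conditional distributions.} For random elements $X$ and $S$ there are probability measures $\nu_x$, depending measurably on $x$, with $\pr(X\in A,\,S\in B)=\expe[\mathbf 1_A(X)\,\nu_X(B)]$ for all $A,B$.
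\item \emph{Martingale convergence.} If $\sigma$-algebras $\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$ generate $\mathcal A$, then for every event $E$ we have $\pr(E\mid\mathcal A_k)\to\pr(E\mid\mathcal A)$ almost surely.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%
\section{Technical aids}\label{sec:aids}
%%%%%%%%%%%%%%%%%%%%

The two lemmas of this section are standard, and we include their proofs for completeness.

For a partition $P$ of the vertices of a weighted graph $G$, let $G^\sigma_P$ be obtained by averaging $G^\sigma$ over each product of two parts. We call $P$ \emph{weakly $\eta$-regular} if
\[
\left|\int_0^1\!\!\int_0^1 (G^\sigma-G^\sigma_P)(x,y)\,f(x)g(y)\,dx\,dy\right|\le\eta
\]
for all $\sigma\in\Sigma$ and all measurable $f,g:[0,1]\to[0,1]$.

\begin{lemma}[Weak regularity \cite{FK}]\label{lem:weak}
Any vertex partition of a weighted graph can be made weakly $1/k$-regular by splitting each part into at most $4^{k^2}$ pieces.
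\end{lemma}

\begin{proof}
Suppose that $\sigma,f,g$ violate the condition for $P$. By averaging we may take $f,g$ to be constant on each vertex, and then by bilinearity to be the indicators of vertex sets $A,B$. Split each part into at most four pieces according to $A$ and $B$, and call the result $P'$. Then
\[
\frac1k<\left|\int_{A\times B}(G^\sigma_{P'}-G^\sigma_P)\right|\le\|G^\sigma_{P'}-G^\sigma_P\|_2 .
\]
By Pythagoras' theorem the sum $\sum_\sigma\|G^\sigma_P\|_2^2$ grows by more than $1/k^2$ in this step. It lies in $[0,1]$, so the process stops within $k^2$ steps.
\end{proof}

\begin{lemma}[Counting \cite{LS06}]\label{lem:count}
If $P$ is weakly $\eta$-regular, then replacing every $G^\sigma$ by $G^\sigma_P$ in \eqref{eq:density} changes the integral by at most $n^2\eta$.
\end{lemma}

\begin{proof}
Replace the factors one at a time. When treating $uv$, fix all variables except $x_u,x_v$. The product of the other factors and the indicator of $I_1\times\dots\times I_n$ then has the form $f(x_u)g(x_v)$, where $f,g$ take values in $[0,1]$. So each step costs at most $\eta$.
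\end{proof}

\begin{definition}[Types]\label{def:types}
The space of \emph{types} is the compact metrizable product $\cT=\prod_{k\ge1}[4^{k^2}]$. We write $s|_k$ for the first $k$ coordinates of $s\in\cT$, and $\cT_k$ for the finite set of such prefixes.

Given a weighted graph, start from the trivial partition and apply Lemma \ref{lem:weak} for $k=1,2,\dots$ in turn. The type $\tau(v)\in\cT$ of a vertex $v$ records in its $k$-th coordinate which piece $v$ enters at step $k$. Thus the partition of the vertices according to $\tau(v)|_k$ is weakly $1/k$-regular.
\end{definition}

%%%%%%%%%%%%%%%%%%%%
\section{A limit scheme for ordered graphs}\label{sec:limit}
%%%%%%%%%%%%%%%%%%%%

Let $G_1,G_2,\dots$ be any weighted graphs, with type maps $\tau_1,\tau_2,\dots$, and let $X,Y$ be independent uniform points of $[0,1]$. By compactness we may pass to a subsequence along which
\[
\bigl(X,\ \tau_m(X),\ Y,\ \tau_m(Y),\ G_m(X,Y)\bigr)\ \longrightarrow\ (X,S,Y,T,C)\qquad\text{in distribution.}
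\]
We reuse the letters $X,Y$ in the limit because they are still independent and uniform. The pairs $(X,S)$ and $(Y,T)$ are independent and have a common distribution $\mu$ on $[0,1]\times\cT$. For $s,t\in\cT$ put
\[
W_\sigma(s,t)=\pr(C=\sigma\mid S=s,\ T=t),
\]
choosing nonnegative Borel versions with $\sum_\sigma W_\sigma=1$ everywhere. Note that
\begin{equation}\label{eq:null}
\pr\bigl(W_C(S,T)=0\bigr)=\sum_{\sigma}\expe\bigl[W_\sigma(S,T)\,\mathbf 1_{\{W_\sigma(S,T)=0\}}\bigr]=0 .
\end{equation}

The distribution of the positions does not change along the sequence. As is familiar from the theory of Young measures, this allows test functions that are merely measurable in the positions.

\begin{lemma}[Measurable test functions]\label{lem:test}
For every $k$ and every bounded Borel function $\varphi$ on $[0,1]^2\times\cT_k^2\times\Sigma$,
\[
\lim_{m\to\infty}\expe\,\varphi\bigl(X,Y,\tau_m(X)|_k,\tau_m(Y)|_k,G_m(X,Y)\bigr)=\expe\,\varphi(X,Y,S|_k,T|_k,C).
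\]
\end{lemma}

\begin{proof}
For continuous $\varphi$ this is convergence in distribution. In general, given $\eta>0$, choose a continuous $\psi$ with $\sum_{a,b,\sigma}\iint|\varphi-\psi|(x,y,a,b,\sigma)\,dx\,dy\le\eta$. This is possible because the sum is finite and continuous functions are dense in $L^1([0,1]^2)$. As $(X,Y)$ is uniform, replacing $\varphi$ by $\psi$ changes each of the expectations by at most $\eta$.
\end{proof}

\begin{lemma}[Densities in the limit]\label{lem:limit}
For every graph $H$ on $[n]$ and every interval partition $I=(I_1,\dots,I_n)$,
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}p_I(H,G_m)=\int\ \prod_v\mathbf 1_{I_v}(x_v)\prod_{u<v}W_{H(uv)}(s_u,s_v)\ \prod_v d\mu(x_v,s_v).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$. By Lemma \ref{lem:count}, $p_I(H,G_m)$ is within $n^2/k$ of
\[
\sum_{a_1,\dots,a_n\in\cT_k}\ \prod_v\pr\bigl(X\in I_v,\ \tau_m(X)|_k=a_v\bigr)
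\prod_{u<v}\pr\bigl(G_m(X,Y)=H(uv)\bigm|\tau_m(X)|_k=a_u,\ \tau_m(Y)|_k=a_v\bigr),
\]
where terms involving an empty part are omitted. Let $m\to\infty$ and apply Lemma \ref{lem:test}. A term with $\pr(S|_k=a_v)=0$ for some $v$ tends to zero, and in the other terms every factor converges. The limit of the sum is therefore the integral in \eqref{eq:limit}, with each $W_\sigma(s,t)$ replaced by $\pr(C=\sigma\mid S|_k=s|_k,\ T|_k=t|_k)$. By martingale convergence these functions tend to $W_\sigma$ almost everywhere as $k\to\infty$. Bounded convergence completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The removal lemmas}\label{sec:removal}
%%%%%%%%%%%%%%%%%%%%

\subsection{Cleaning one graph of the sequence}

We keep the subsequence and the notation of Section \ref{sec:limit}. Let $\nu_x$ be the conditional distribution of $S$ given $X=x$. For $a\in\cT_k$, let $\nu_{x,a}$ be $\nu_x$ conditioned on the set $\{s:s|_k=a\}$ if this set has positive $\nu_x$-measure, and let $\nu_{x,a}=\nu_x$ otherwise. In both cases $\nu_{x,a}$ is absolutely continuous with respect to $\nu_x$.

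\begin{definition}[Representatives and the cleaned graph]\label{def:clean}
Let $k,\ell\ge1$, and let $I=(I_1,\dots,I_n)$ be the intervals of $G_\ell$. Independently for each vertex $v$, choose $x_v\in I_v$ uniformly, and then choose $s_v\in\cT$ according to $\nu_{x_v,a_v}$, where $a_v=\tau_\ell(v)|_k$. The pair $(x_v,s_v)$ is the \emph{representative} of $v$.

For $u<v$, a color $\sigma$ is \emph{allowed} on $uv$ if $W_\sigma(s_u,s_v)>0$. The random \emph{cleaned graph} $H_{k,\ell}$ is obtained from $G_\ell$ by giving each edge whose color is not allowed the first allowed color, in some fixed order of $\Sigma$.
\end{definition}

An allowed color always exists, since $\sum_\sigma W_\sigma=1$. The next lemma shows that the cleaning changes little.

\begin{lemma}\label{lem:cheap}
For every $\epsilon>0$ there are $k,\ell$ for which the expected total weight of the recolored edges is less than $\epsilon$.
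\end{lemma}

\begin{proof}
For $x,y\in[0,1]$, $a,b\in\cT_k$ and $\sigma\in\Sigma$, define
\[
\varphi_k(x,y,a,b,\sigma)=(\nu_{x,a}\times\nu_{y,b})\{(s,t):W_\sigma(s,t)=0\}.
\]
Given $x_u$ and $x_v$, the edge $uv$ is recolored with probability $\varphi_k(x_u,x_v,a_u,a_v,G_\ell(uv))$. Integrating over $I_u\times I_v$ and summing over $u<v$, we see that the expected recolored weight is at most
\[
\expe\,\varphi_k\bigl(X,Y,\tau_\ell(X)|_k,\tau_\ell(Y)|_k,G_\ell(X,Y)\bigr).
\]
By Lemma \ref{lem:test}, this tends to $c_k=\expe\,\varphi_k(X,Y,S|_k,T|_k,C)$ as $\ell\to\infty$. It remains to show that $c_k\to0$.

Since $(X,S)$ and $(Y,T)$ are independent, the conditional distribution of $(S,T)$ given $X,Y,S|_k,T|_k$ is $\nu_{X,S|_k}\times\nu_{Y,T|_k}$. So for each fixed $\sigma$, martingale convergence gives, almost surely,
\[
\varphi_k(X,Y,S|_k,T|_k,\sigma)=\pr\bigl(W_\sigma(S,T)=0\bigm|X,Y,S|_k,T|_k\bigr)\ \longrightarrow\ \mathbf 1_{\{W_\sigma(S,T)=0\}} .
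\]
As $\Sigma$ is finite, we may substitute $\sigma=C$. Bounded convergence and \eqref{eq:null} now give $c_k\to0$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $\pr(H_{k,\ell}=H)>0$, then $\lim_{m}p_I(H,G_m)>0$, where $I$ is the interval partition of $G_\ell$.
\end{lemma}

\begin{proof}
Let $A\subseteq([0,1]\times\cT)^n$ be the set on which the integrand in \eqref{eq:limit} is positive. Whenever $H_{k,\ell}=H$, the tuple of representatives lies in $A$, because $x_v\in I_v$ and all colors of the cleaned graph are allowed. So this tuple lies in $A$ with positive probability.

The distribution of each $(x_v,s_v)$ is absolutely continuous with respect to $\mu$, since $x_v$ has a density and $\nu_{x,a}$ is absolutely continuous with respect to $\nu_x$. By independence, the distribution of the tuple is absolutely continuous with respect to $\mu^n$. Hence $\mu^n(A)>0$, and the integral in \eqref{eq:limit} is positive.
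\end{proof}

The cleaned graph has finitely many possible values. With $k,\ell$ as in Lemma \ref{lem:cheap}, one of those that have positive probability recolors weight less than $\epsilon$. Returning from the subsequence to the original sequence, we obtain the following.

\begin{corollary}\label{cor:main}
For any weighted graphs $G_1,G_2,\dots$ and any $\epsilon>0$, there are an index $\ell$ and a graph $H$ on the vertices of $G_\ell$ with the following properties.
\begin{itemize}
\item The edges on which $H$ and $G_\ell$ differ have total weight less than $\epsilon$.
\item $\limsup_m p_I(H,G_m)>0$, where $I$ is the interval partition of $G_\ell$.
\end{itemize}
\end{corollary}

\subsection{Proof of Theorems \ref{thm:graphs} and \ref{thm:test_graphs}}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Suppose that the statement fails for $\cF$ and $\epsilon$. Then for each $m$ there is a graph $G_m$, on $n_m$ vertices, that is $\epsilon$-far from $\cF$-freeness and has fewer than $n_m^q/m$ copies of every $F\in\cF$ with $q\le m$ vertices. Since $G_m$ has a copy of some member of $\cF$, either $n_m>m$ or $n_m^{n_m}>m$. Hence $n_m\to\infty$.

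Give the vertices of $G_m$ intervals of equal length, and apply Corollary \ref{cor:main} with $\epsilon/4$. The graph $H$ differs from $G_\ell$ in fewer than $\epsilon n_\ell^2/4\le\epsilon\binom{n_\ell}{2}$ edges. So it has a copy $v_1<\dots<v_q$ of some $F\in\cF$.

Consider a point $x$ that contributes to $p_I(H,G_m)$. Its coordinates satisfy $x_{v_1}<\dots<x_{v_q}$ and $G_m(x_{v_i},x_{v_j})=F(ij)$ for $i<j$. Either two of these $q$ coordinates lie in the same interval of $G_m$, or their intervals form a copy of $F$ in $G_m$. For $m\ge q$ it follows that
\[
p_I(H,G_m)\le\frac{q^2}{n_m}+\frac1m .
\]
The right-hand side tends to zero, contradicting Corollary \ref{cor:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test_graphs}]
Let $\cF$ be the complement of the property, and take $q_0,\delta$ from Theorem \ref{thm:graphs}. Sample $\lceil2/\delta\rceil$ independent uniform $q_0$-tuples of vertices, query all edges within each tuple, and reject if a copy of a member of $\cF$ is seen. A graph with the property is never rejected. For an $\epsilon$-far graph, each tuple begins with a forbidden copy with probability at least $\delta$. So the probability of accepting is at most $e^{-2}<1/3$.
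\end{proof}

\subsection{Adapting the proof for matrices}

\begin{proof}[Proof of Theorems \ref{thm:matrices} and \ref{thm:test_matrices}]
Suppose that Theorem \ref{thm:matrices} fails. Then there are $a_m\times b_m$ matrices $M_m$, each $\epsilon$-far from $\cF$-freeness, with fewer than $a_m^qb_m^{q'}/m$ copies of every $q\times q'$ matrix $F\in\cF$ with $q,q'\le m$. Passing to a subsequence preserves this, so we may assume that each of the sequences $(a_m)$ and $(b_m)$ is constant or tends to infinity.

Let $G_m$ be the weighted graph whose vertices are the rows of $M_m$ followed by its columns. The rows divide the left half of $[0,1]$ into equal intervals, and the columns divide the right half into equal intervals. An edge between a row and a column is colored by the corresponding entry, and all other edges are colored $\sigma_0$.

Apply Corollary \ref{cor:main} with $\epsilon/4$. Each row--column edge of $G_\ell$ has weight $1/(4a_\ell b_\ell)$. So the row--column edges of $H$ form a matrix that differs from $M_\ell$ in fewer than $\epsilon a_\ell b_\ell$ entries. This matrix has a copy of some $q\times q'$ matrix $F\in\cF$.

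Take a point that contributes to $p_I(H,G_m)$, and look at the $q+q'$ coordinates indexed by this copy. They are increasing, with the first $q$ in the left half of $[0,1]$ and the rest in the right half. If they lie in distinct intervals of $G_m$, they determine a copy of $F$ in $M_m$. Such points have volume at most $1/m$ once $m\ge q,q'$.

If $a_m\to\infty$, the points with two of the $q$ row coordinates in one interval of $G_m$ have volume at most $q^2/a_m\to0$. If $a_m$ is constant there are no such points, because $G_m$ and $G_\ell$ have the same row intervals. The same holds for columns. Thus $p_I(H,G_m)\to0$, a contradiction. This proves Theorem \ref{thm:matrices}.

Theorem \ref{thm:test_matrices} follows as in the graph case, with each of the $\lceil2/\delta\rceil$ samples consisting of $q_0$ uniform rows and $q_0$ uniform columns.
\end{proof}

\end{document}
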